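\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\e}{\varepsilon}
\newcommand{\mN}{{\mathbb N}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}

\title[Flow Equivalence and Tail Equivalence]{Flow Equivalence and Tail Equivalence for Tiling Spaces of Polynomial Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clark and Hunton classify minimal flow spaces of dimension 1 by positive trope classes of inverse sequences of free groups, and find that in several families this classification comes down to tail equivalence. Here we show that tail equivalence is enough for the one-dimensional repetitive tiling spaces of polynomial complexity, outside a set which is null for any preassigned probability measure. That is, flow equivalence, pointed flow equivalence and homeomorphism of these spaces are measure-hyperfinite. Nothing is assumed about rank, asymptotic leaves, invariant measures or the rate of repetitivity. The main tool is a rigidity theorem valid for all minimal subshifts, according to which a composition of flow equivalences that stretches one patch exponentially must stretch every patch.
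\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this work is the classification of one-dimensional tiling spaces. By a \emph{tiling space} we mean the suspension $\Omega_X$ of an infinite minimal subshift $X$ on a finite alphabet. Up to homeomorphism, these are the hulls of the aperiodic repetitive tilings of the line with finitely many tile types. The path components of $\Omega_X$ are its \emph{leaves}, and a \emph{flow equivalence} is a homeomorphism respecting their orientations. We say that $X$ has \emph{polynomial complexity} if, for some $d$ and all $n$, it has at most $(n+1)^d$ words of length $n$. Primitive substitutions, minimal interval exchanges, and projection tilings with polytopal windows of any internal dimension all have this property.

Clark and Hunton \cite{CH} give a complete invariant of flow equivalence, the positive trope class. To compare two of its values one must look for an infinite diagram of free groups commuting up to conjugation. In the families they go on to classify, the outcome is far simpler: each space is described by a sequence of symbols, and two spaces are flow equivalent just when their sequences have a common tail. They also ask when the orbits of the homeomorphism group of a single space can be described by tails. It is natural to ask whether this simplicity belongs to the examples or to the classification problem itself.

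Two strands of earlier work bear on this. The first concerns flow equivalence of particular families: Denjoy continua \cite{F,BW}, substitutions \cite{BD} and interval exchanges \cite{SS}. Self-equivalences in linear complexity are studied in \cite{SY}. All these spaces have only finitely many asymptotic leaves, which any homeomorphism must respect.

The second concerns conjugacy. For general minimal Cantor systems conjugacy is not even a Borel relation \cite{DGKKK}. Whether minimal subshifts can be classified up to conjugacy by tail equivalence is a well known problem, see \cite{GJS,ST}, and Li and Peng \cite{LP} have recently shown that those of finite topological rank can. Their proof also rests on there being finitely many asymptotic leaves. That finiteness is lost in polynomial complexity. Flow equivalence brings a further difficulty which conjugacy does not, since it changes the lengths of words, and changes different words by different factors.

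\begin{center}
$*$
\end{center}

\medskip
Our approach is to look for cross-sections which all presentations of a tiling space can recognise. A word whose middle forces its two ends defines a cross-section, and a flow equivalence of small radius carries this to a cross-section of the same kind. Each application wears away some of the forced border. We show that some word survives any $T$ successive applications, while the number of words competing with it grows subexponentially in $T$. A word chosen at random, with exponential preference for long survival, is then almost independent of the presentation. The successive terms of our invariant are the first return systems of such words.

The survival time and the number of competitors are both governed by how unevenly lengths can be distorted. Theorem \ref{rigidity} shows that minimality makes this unevenness subexponential. It needs no hypothesis on complexity and may be of separate interest.

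Call two sequences \emph{tail equivalent} if they agree from some index on. Our results are as follows.

\begin{theorem}\label{main}
Let $\mu$ be any Borel probability measure on the space $\cP$ of infinite minimal subshifts of polynomial complexity.
\begin{enumerate}
\item There are a Borel set $\cP_\mu\subset\cP$ of full measure, which is a union of flow equivalence classes, and a Borel map $\tau\colon\cP_\mu\to\{0,1\}^{\mN}$, such that $\Omega_X$ and $\Omega_Y$ are flow equivalent if and only if $\tau(X)$ and $\tau(Y)$ are tail equivalent, Theorem \ref{unpointed}.
\item The same holds for homeomorphism in place of flow equivalence, Corollary \ref{homeo}.
\item The corresponding statement holds for pointed flow equivalence, Theorem \ref{pointed}, and hence for the orbits of the group of self flow equivalences of any one of these spaces, Corollary \ref{orbits}.
\item Tail equivalence cannot be replaced by equality, Example \ref{sturm}.
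\end{enumerate}
\end{theorem}

We do not settle the problem for all minimal subshifts, and we do not remove the null set. In Section \ref{applications} we draw some consequences, and in Section \ref{remarks} we indicate where each restriction enters.

\section{Background}

\subsection{Subshifts and words.}
All subshifts are two-sided, infinite and minimal, with alphabet a finite set of positive integers. We write $p_X(n)$ for the number of words of $X$ of length $n$. We write $R_X(n)$ for the least $m$ such that each word of length $m$ contains every word of length $n$.

A word is \emph{right special} if it can be followed by two different letters, \emph{left special} if it can be preceded by two, and \emph{bispecial} if it is both. The \emph{closure} $\widehat w$ of a word $w$ is obtained by adding letters at either end for as long as they are forced. The process stops, as otherwise the recurrence of $w$ would make $X$ periodic. Thus $\widehat w$ is bispecial, and each bispecial word is its own closure.

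The \emph{return words} of $u$ are the finitely many words read from the start of one occurrence of $u$ to the start of the next. Coding the points of $X$ by their successive return words gives the \emph{derived subshift} $D(X,u)$, compare \cite{Du}. This is conjugate to the first return map of the cylinder of $u$, so its suspension is flow equivalent to $\Omega_X$. We label the $k$ return words by $1,\dots,k$ in the way that makes $D(X,u)$ least in some fixed Borel linear order.

\subsection{Tiling spaces.}
We regard a point of $\Omega_X$ as a tiling of $\mR$ by labelled half-open unit intervals. Precisely, the tiling given by $x\in X$ and $b\in[0,1)$ is the function
\[
a\ \mapsto\ \bigl(x_{\lfloor a+b\rfloor},\ a+b-\lfloor a+b\rfloor\bigr),\qquad a\in\mR .
\]
The flow is by translation. Two tilings \emph{agree} on an interval if they are equal there as functions. In particular, tilings that agree at a single point have the same vertices.

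\subsection{Borel classification.}
The subshifts form a standard Borel space $\cM$, in which the set of $X$ containing a given word is Borel, and $\cP$ is a Borel subset. The sets and maps we construct from subshifts are defined by countably many conditions on their words, and so are Borel. We use the following theorem of Dougherty, Jackson and Kechris \cite[Theorems 5.1 and 7.1]{DJK}.

\begin{theorem}\label{DJK}
Let $E$ be a Borel equivalence relation with countable classes on a standard Borel space $S$. Suppose there are Borel maps $D_1,D_2,\dots$ from $S$ to a standard Borel space such that $s\,E\,s'$ if and only if $D_k(s)=D_k(s')$ for all large $k$. Then $E$ is hyperfinite, and there is a Borel map $\tau\colon S\to\{0,1\}^\mN$ such that $s\,E\,s'$ if and only if $\tau(s)$ and $\tau(s')$ are tail equivalent.
\end{theorem}

\section{Codes and Chains}

We begin by putting flow equivalences into a finite form.

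A \emph{rule of radius $r$} assigns to each block in $\{1,\dots,r\}^{2r+1}$ an \emph{output}, a possibly empty word over $\{1,\dots,r\}$ of length at most $r$. Let $X$ have alphabet in $\{1,\dots,r\}$, and call a position $i$ of $x\in X$ \emph{marked} if $x_{i-r}\cdots x_{i+r}$ has non-empty output. Suppose marked positions occur with gaps at most $r$. Sending the segment from each marked position to the next linearly onto the tiles of its output then defines a continuous map from $\Omega_X$ to a space of tilings.

\begin{defn}
An \emph{$r$-code} $X\to Y$ is a homeomorphism $\Omega_X\to\Omega_Y$ which is given in this way by a rule of radius $r$, and whose inverse is given by a second such rule, carrying each output back to its segment.
\end{defn}

By the theorem of Parry and Sullivan \cite{PS}, in the form \cite[Theorem 4.1]{BCE}, every flow equivalence is isotopic to the piecewise linear map induced by a conjugacy between the first return maps of clopen sets $U\subset X$ and $V\subset Y$. The word read from the image of $x\in U$ until its return to $V$ is a locally constant function of $x$, and likewise for the inverse. So \emph{every flow equivalence is isotopic to an $r$-code for all large $r$}.

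Whether a pair of rules defines a code on $X$ depends on only finitely many words of $X$. Hence flow equivalence is the union of the graphs of countably many Borel partial maps of $\cM$.

\begin{defn}
A \emph{chain} of length $T$ is a sequence of $r$-codes
\[
X_0\to X_1\to\cdots\to X_T .
\]
\end{defn}

Put $\rho=2r$. We use the codes of a chain to identify the spaces $\Omega_{X_s}$ with one another. A point $z$ then has a tiling $z^s$ at each \emph{level} $s$, and its leaf has a coordinate at each level, with origin $z$.

An \emph{arc} is a compact interval in a leaf, possibly a single point. For an arc $I$ we write $|I|_s$ for its length at level $s$, and $N_s(I)$ for the arc obtained by prolonging each end of $I$ by $\rho$ at level $s$. If $z\in I$, we say that $z'$ \emph{matches $z$ along $I$ at level $s$} when $z'^s$ and $z^s$ agree on the interval of level $s$ coordinates of $I$.

\begin{lemma}\label{local}
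Let $s$ and $t$ be adjacent levels of a chain and let $I$ be an arc containing $z$.
\begin{enumerate}
\item $|I|_t\le\rho\,|I|_s$.
\item If $z'$ matches $z$ along $N_s(I)$ at level $s$, then $z'$ matches $z$ along $I$ at level $t$. Moreover, over $I$ the change from level $s$ to level $t$ coordinates is the same function for $z'$ as for $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The slopes of an $r$-code lie between $1/r$ and $r$, giving (1).

The marked positions on either side of the origin are within $r$ tiles of it, so $z^t(0)$ is determined by the restriction of $z^s$ to $[-\rho,\rho]$. Let $f$ and $f'$ be the changes of coordinate for $z$ and $z'$. Translating both points by a level $s$ coordinate $a$ of $I$, we obtain $z^t(f(a))=z'^t(f'(a))$. The case $a=0$ shows that $z^t$ and $z'^t$ have the same vertices, and therefore $f(a)-f'(a)$ is an integer for every such $a$. It is continuous in $a$ and vanishes at $0$, so it vanishes throughout. This gives (2).
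\end{proof}

\section{Rigidity of Expansion}

Fix $r$, a function $R\colon\mN\to\mN$ with $R(n)\ge n$, and $\e>0$. In this section we consider chains all of whose subshifts satisfy $R_{X_s}\le R$. For such a chain of length $T$, put
\[
M(s)=\sup\{\,|I|_T\ :\ I\text{ an arc with }|I|_s\le 1\,\}.
\]
An arc of level $s$ length at most $j\in\mN$ has level $T$ length at most $jM(s)$. We have $M(T)=1$ and, by Lemma \ref{local}, $M(s)\le\rho M(s+1)$.

\begin{defn}
The level $s$ is \emph{dominant} if $M(t)\le e^{-\e(t-s)}M(s)$ for all $t$ with $s\le t\le T$.
\end{defn}

These are the analogues of the times introduced by Pliss \cite{Pl} in smooth dynamics. By maximising $e^{\e s}M(s)$ over $t\le s\le T$ we see that
\begin{equation}\label{pliss}
\text{for each $t$ there is a dominant $s\ge t$ with }M(s)\ge e^{-\e T}M(t).
\end{equation}
Put
\[
\Sigma(s)=\rho\sum_{t=s}^TM(t),\qquad \kappa=\frac{\rho}{1-e^{-\e}},
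\]
so that $\Sigma(s)\le\kappa M(s)$ when $s$ is dominant. Write $I^{+a}$ for the arc obtained by prolonging each end of $I$ by $a$ at level $T$.

\begin{lemma}\label{cone}
Let $z\in I$. If $z'$ matches $z$ along $I^{+\Sigma(s)}$ at one of the levels $s$ and $T$, then it matches $z$ along $I$ at the other, and over $I$ the change of coordinate between these levels is the same for $z'$ as for $z$.
\end{lemma}

\begin{proof}
For any arc $J$ we have $N_t(J)\subset J^{+\rho M(t)}$. Apply Lemma \ref{local} to each of the $T-s$ codes in turn.
\end{proof}

The number $M(s)$ records only the most favoured place in the tiling space. We now show that at a dominant level every place does about as well. The reason is that most of the favoured arc's growth is determined by a patch of bounded size, and that patch recurs.

\begin{theorem}\label{rigidity}
There is an integer $Q$, depending only on $r$, $R$ and $\e$, such that at any dominant level $s$ of any chain, every arc with $|I|_s\ge Q$ satisfies $|I|_T\ge M(s)$.
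\end{theorem}

\begin{proof}
Choose $m\in\mN$ with $\kappa e^{-\e m}\le 1/8$. Put $L=R(\rho^m+1)+1$ and $Q=4\rho^mL$. If $s+m\ge T$, then
\[
|I|_T\ge\rho^{-m}Q\ge\rho^m\ge M(s),
\]
so we may suppose $s+m<T$.

Take an arc $J$ with $|J|_s\le1$ and $|J|_T\ge M(s)/2$. Remove level $T$ length $M(s)/8$ from each end, leaving an arc $J_0$ with $|J_0|_T\ge M(s)/4$, and choose $z\in J_0$. As $s$ is dominant,
\[
\Sigma(s+m)\le\kappa e^{-\e m}M(s)\le M(s)/8 .
\]
Suppose $z'$ matches $z$ along $J$ at level $s+m$, and consider the copy of $J$ at $z'$, that is, the arc with the same level $s+m$ coordinates. By Lemma \ref{cone} applied to $J_0$, this copy has level $T$ length at least $M(s)/4$.

Now $|J|_{s+m}\le\rho^m$, so $J$ meets at most $\rho^m+1$ tiles of level $s+m$. Every arc of length $L$ at that level therefore contains a copy of $J$. If $|I|_s\ge Q$, then $|I|_{s+m}\ge4L$, so $I$ contains four copies of $J$ with disjoint interiors, and $|I|_T\ge M(s)$.
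\end{proof}

We next use this to count bispecial words. The point of the estimate is that it does not involve $M(0)$, which may be exponentially large.

\begin{prop}\label{count}
There is a constant $C$, depending only on $r$, $R$ and $\e$, with the following property. Suppose all subshifts of a chain of length $T$ satisfy $p_{X_s}(j)\le(j+1)^d$ for all $j$. Then for $n\ge1$ the number of bispecial words of $X_T$ of length at most $nM(0)$ is at most
\[
(T+2)\bigl(Cne^{\e T}\bigr)^{2d}.
\]
\end{prop}

\begin{proof}
Put $c=2\kappa+4$ and $H=Q\lceil 2c\rho ne^{\e T}+\kappa\rceil$. There are at most $(2H+2)^{2d}$ words of length less than $c$. Let $b$ be bispecial of length $\ell$, where $c\le\ell\le nM(0)$.

We first find a level at which $b$ is short. Let $t$ be least such that $M(t')\le\ell/c$ for all $t'\ge t$. If $t>0$, then $M(t)\ge M(t-1)/\rho>\ell/(c\rho)$. If $t=0$, then $M(t)\ge\ell/n$. So by (\ref{pliss}) there is a dominant level $s$ with
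\[
c\ \le\ \ell/M(s)\ \le\ c\rho ne^{\e T}.
\]

Consider the bipartite graph with an edge $(\alpha,\beta)$ for each pair of letters such that $\alpha b\beta$ is a word. Its edges do not all pass through one vertex, so two of them are disjoint. Hence there are points $z,z'$ whose level $T$ tilings agree on an interval $B$ carrying $b$ and differ on both adjacent tiles. Translate $z$ and $z'$ by the same amount at level $T$ so that $z$ is a vertex of level $s$ within level $T$ distance $M(s)$ of the midpoint of $B$. Then $z$ is at distance at least $(\kappa+1)M(s)$ from the ends of $B$. By Lemma \ref{cone} with $I=\{z\}$, the point $z'$ is also a vertex of level $s$.

Associate to $b$ the level $s$ and the two words of length $2H+1$ which $z^s$ and $z'^s$ show on $[-H,H]$. By Theorem \ref{rigidity}, an arc of level $s$ length $H$ has level $T$ length at least $2\ell+\kappa M(s)$. So by Lemma \ref{cone}, any other pair of level $s$ vertices showing these two words agrees with the pair $z,z'$ at level $T$ on $[-2\ell,2\ell]$. This interval contains $B$ and both adjacent tiles. The associated data therefore determine $b$, as the word on the maximal interval of agreement about the origin. There are at most $(T+1)(2H+2)^{2d}$ choices of data, and the result follows.
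\end{proof}

\section{Rigid Words}

We now identify the cross-sections which codes carry to one another. Words with long forced extensions were used by Cyr and Kra \cite{CK} to study automorphism groups. The derived subshifts of bispecial words were used as conjugacy invariants by Li and Peng \cite{LP}.

\subsection{Transport by a code.}
Regard an $r$-code $\varphi\colon X\to Y$ as a chain with levels $X$ and $Y$. Let $u$ be a word of $X$ with $|u|>2\rho$, and call a real number $a$ an \emph{anchor} for $u$ if $\rho\le a<|u|-\rho$. Let $Z(u,a)$ be the set of points whose $X$-tiling shows $u$ on $[-a,|u|-a)$.

By Lemma \ref{local}, the $Y$-tilings of the points of $Z(u,a)$ agree at the origin. The largest interval about the origin on which they all agree is bounded, since each leaf returns to $Z(u,a)$ and $Y$ is not periodic. This interval carries a bispecial word of $Y$, which we denote $\varphi_*u$.

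This word does not depend on the anchor. Indeed, by Lemma \ref{local} all points of $Z(u,a)$ match at level $Y$ along the arc joining two anchors, with the same change of coordinate. So a change of anchor translates their $Y$-tilings by a single amount, within the interval of agreement.

\begin{defn}
Put $g=2\rho^2$. A bispecial word $u$ is \emph{rigid} if $u=vwv'$, where $|v|=|v'|=g$, the word $w$ is non-empty, and every occurrence of $w$ is preceded by $v$ and followed by $v'$.
\end{defn}

\begin{lemma}\label{transport}
Let $u$ be rigid and put $u'=\varphi_*u$.
\begin{enumerate}
\item There are anchors $a,a'$ such that $Z(u,a)=Z(u',a')$.
\item $(\varphi^{-1})_*u'=u$. In particular, $\varphi_*$ is injective on rigid words.
\item The return words of $u$ and of $u'$ induce the same partition of this cross-section. Hence $D(X,u)=D(Y,u')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $a=g$ and $z\in Z=Z(u,a)$. Let $I$ be an arc containing $z$ which meets exactly the tiles of $w$, and put $I'=N_Y(I)$. As $g\ge\rho^2+\rho$, the arc $N_X(I')$ lies within the occurrence of $u$.

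Matching $z$ along $I'$ at level $Y$ implies matching along $I$ at level $X$. By rigidity this implies matching along all of $u$, which in turn implies matching along $I'$ at level $Y$. So these three conditions are equivalent, and each defines $Z$. It follows that $u'$ is the closure of the $Y$-word on $I'$ and that $Z=Z(u',a')$. Here $a'$ is an anchor because $I'\supset N_Y(\{z\})$. This proves (1).

Computing with the anchor $a'$, we find that $(\varphi^{-1})_*u'$ is the largest $X$-word about the origin common to the points of $Z$. This is $\widehat u=u$, proving (2).

Two points of $Z$ have the same return word of $u$ just when they match at level $X$ along the arc spanned by the present and next occurrences of $u$. By the same three implications, this holds just when they match at level $Y$ along the arc spanned by the present and next copies of $I'$. As each copy of $I'$ forces an occurrence of $u'$, this says that they have the same return word of $u'$. The first return map of $Z$ does not depend on the level, so (3) follows.
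\end{proof}

\subsection{Words that survive.}
Fix $d\in\mN$. Let $\cK=\cK(r,R,d)$ be the set of subshifts $X$ with alphabet in $\{1,\dots,r\}$ such that $R_X\le R$ and $p_X(n)\le(n+1)^d$ for all $n$.

\begin{defn}
The \emph{core length} of a bispecial word $u$ is the least length of a word with closure $u$. The \emph{rank} of $u$ is the number of bispecial words whose core length is at most that of $u$. We write $\cC_N(X)$ for the set of bispecial words of $X$ of rank at most $N$.
\end{defn}

The set $\cC_N(X)$ has at most $N$ elements. Rank is more useful to us than length, as it is little affected when a chain inflates the whole space.

\begin{lemma}\label{rank}
Suppose $X\in\cK$ has at most $m$ bispecial words of length at most $\ell$. Then any bispecial word of core length at most $\ell+2$ has rank at most $1+r+r^2m$.
\end{lemma}

\begin{proof}
Let $\alpha b\beta$, with $\alpha$ and $\beta$ letters, be a shortest word with a given closure. Then $\alpha b$ is right special and $b\beta$ is left special, since otherwise a letter could be dropped. So $b$ is bispecial. The words of length at most one account for at most $1+r$ further closures.
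\end{proof}

\begin{defn}
Given $N$ and $T$, the \emph{depth} $\delta(X,u)$ of $u\in\cC_N(X)$ is the largest $t\le T$ with the following property. Along every chain of length at most $t$ in $\cK$ starting at $X$, the successive transports of $u$ have rank at most $N$, and each is rigid before it is transported.
\end{defn}

If $\delta(X,u)\ge1$ and $\varphi\colon X\to Y$ is an $r$-code in $\cK$, then $u$ is rigid, $\varphi_*u\in\cC_N(Y)$, and
\begin{equation}\label{lip}
\delta(Y,\varphi_*u)\ge\delta(X,u)-1 .
\end{equation}

\begin{theorem}\label{deep}
For every $\theta>0$ there are $T\ge1$ and $N\le\theta e^{\theta T}$ such that every $X\in\cK$ has a word in $\cC_N(X)$ of depth $T$.
\end{theorem}

\begin{proof}
Put $\e=\theta/(16d)$ and take $\kappa$, $Q$ and $C$ from the previous section. Set
\begin{align*}
K&=Q\,\bigl\lceil 2\kappa+1+(2\rho T+g)e^{\e T}\bigr\rceil,\\
N&=1+r+r^2(2T+2)\bigl(3CK^2e^{2\e T}\bigr)^{2d}.
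\end{align*}
Then $N=O(T^{4d+1}e^{\theta T/2})$. Fix $T$ so large that $N\le\theta e^{\theta T}$ and $2^{\lfloor K/2\rfloor}>(K+1)^{2d}$, and let $X\in\cK$.

\smallskip
\emph{Choosing a presentation.} Let $A$ be the largest value of $M(0)$ among the finitely many chains in $\cK$ of length at most $T$ that end at $X$. Take a chain attaining $A$. By (\ref{pliss}) we may discard its first few levels so that it starts at a dominant level. We obtain a chain from some $X_*\in\cK$ to $X$ whose initial value $M_*$ of $M$ satisfies $M_*\ge e^{-\e T}A$.

\smallskip
\emph{Choosing a word.} Write $p$ for the complexity of $X_*$. If $p(n+2K)\ge2p(n)$ for each $n=2Kj$ with $1\le j\le K/2$, then $p(K^2+2K)\ge2^{\lfloor K/2\rfloor}$, contrary to the choice of $T$. So $p(n+2K)<2p(n)$ for some $n\le K^2$. As in \cite{CK}, it follows that some word $w$ of length $n$ has only one extension by $K$ letters on each side.

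Let $I_*$ be an arc meeting exactly the tiles of an occurrence of $w$, let $J_*$ be $I_*$ prolonged by $K$ at each end at level $X_*$, and choose $z\in I_*$. Measuring now at level $X$, let $I_0$ be $I_*$ prolonged by $\kappa M_*$ at each end, and let $J_0$ be $J_*$ shortened by $\kappa M_*$ at each end. By Theorem \ref{rigidity}, $J_0$ extends beyond $I_0$ on each side by at least
\begin{equation}\label{margin}
(K/Q-2\kappa)M_*\ >\ (2\rho T+g)A .
\end{equation}

Let $Z$ be the set of points matching $z$ along $I_0$ at level $X$. By Lemma \ref{cone} these points match $z$ along $I_*$ at level $X_*$, and hence along $J_*$. By the same lemma they match $z$ along $J_0$ at level $X$. Let $u_0$ be the closure of the $X$-word on $I_0$. We claim that $u_0$ has depth $T$.

\smallskip
\emph{The transports are rigid.} Let $X=Y_0\to\cdots\to Y_t$ be a chain in $\cK$ with $t\le T$, its levels numbered $0,\dots,t$. Reversing its initial segments and using the definition of $A$, we see that an arc of length at most $1$ at any level has length at most $A$ at level $X$. Define arcs $I_i$ and $J_i$ by
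\[
I_{i+1}=N_{i+1}(I_i),\qquad N_i(J_{i+1})=J_i .
\]
Each step uses up at most $2\rho A$ of the margin (\ref{margin}). So $J_i$ extends beyond $I_i$ on each side by more than $gA$ at level $X$, and hence by more than $g$ at level $i$.

We show by induction that $Z$ is the set of points matching $z$ along $I_i$ at level $i$, and that these points also match along $J_i$. By Lemma \ref{local}, a point matching along $I_{i+1}$ at level $i+1$ matches along $I_i$ at level $i$, and so lies in $Z$. Conversely, a point of $Z$ matches along $J_i$ at level $i$, and so along $J_{i+1}\supset I_{i+1}$ at level $i+1$.

Let $u_i$ be the closure of the level $i$ word on $I_i$. It contains at least $g$ further letters on each side of that word, so it is rigid. Also $Z=Z(u_i,a_i)$ for some anchor $a_i$. Thus $u_{i+1}$ is the transport of $u_i$.

\smallskip
\emph{The transports have small rank.} The chain from $X_*$ through $X$ to $Y_i$ has length at most $2T$. Let $M'$ be its value of $M(0)$. As $I_i\subset J_*$, and $J_*$ has length at most $3K^2$ at level $X_*$, we have $|I_i|_i\le3K^2M'$. So $u_i$ has core length at most $3K^2M'+2$. By Proposition \ref{count} with $n=3K^2$, together with Lemma \ref{rank}, its rank is at most $N$. This holds for $0\le i\le t$, which proves the claim.
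\end{proof}

\section{The Tail Invariant}

We first turn Theorem \ref{deep} into a random choice of cross-section which is almost independent of the presentation. The exponential weights are those used in the familiar proof that subexponential growth implies amenability.

\begin{prop}\label{reiter}
Let $0<\theta<1$. There is a Borel assignment to each $X\in\cK$ of a finitely supported probability measure $\lambda_X$ on its bispecial words, such that for every $r$-code $\varphi\colon X\to Y$ in $\cK$,
\[
\sum_{u\text{ rigid}}\min\bigl\{\lambda_X(u),\lambda_Y(\varphi_*u)\bigr\}\ \ge\ 1-4\theta .
\]
\end{prop}

\begin{proof}
Take $N$ and $T$ from Theorem \ref{deep}. For $u\in\cC_N(X)$ put
\[
\lambda_X(u)=\frac{e^{\theta\delta(X,u)}}{W_X},\qquad W_X=\sum_{v\in\cC_N(X)}e^{\theta\delta(X,v)} .
\]
As $W_X\ge e^{\theta T}$, the words of depth $0$ have total measure at most $Ne^{-\theta T}\le\theta$. By (\ref{lip}) and the injectivity of $\varphi_*$, we have $W_Y\ge e^{-\theta}(1-\theta)W_X$. The same holds with $X$ and $Y$ exchanged. So each $u$ of positive depth satisfies
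\[
\lambda_Y(\varphi_*u)\ge e^{-2\theta}(1-\theta)\lambda_X(u).
\]
The sum in question is therefore at least $e^{-2\theta}(1-\theta)^2\ge1-4\theta$.
\end{proof}

One could now appeal to the theorem of Connes, Feldman and Weiss \cite{CFW}. We argue directly by correlated sampling, as in \cite{H}, since this shows what the terms of the invariant are.

\begin{lemma}\label{sample}
Let $S$ and $S'$ be standard Borel spaces, $\mu$ a probability measure on $S$, and $h_1,\dots,h_k$ Borel partial maps of $S$. Let $s\mapsto\nu_s$ be a Borel assignment of finitely supported probability measures on $S'$, and let $\eta>0$. Then there is a Borel map $D\colon S\to S'$, with $D(s)$ in the support of $\nu_s$, such that
\[
\sum_{i=1}^k\mu\{s: D(s)\ne D(h_is)\}\ \le\ \eta+\sum_{i=1}^k\int\|\nu_s-\nu_{h_is}\|_1\,d\mu(s),
\]
where in each term $s$ ranges over the domain of $h_i$.
\end{lemma}

\begin{proof}
Regard $S'$ as a Borel subset of $\{0,1\}^\mN$. Choose $m$ so large that, outside a set of $s$ of measure at most $\eta/k$, the first $m$ digits separate the points in the supports of $\nu_s,\nu_{h_1s},\dots,\nu_{h_ks}$. For $w\in\{0,1\}^m$ let $\nu_s[w]$ be the mass of the points beginning with $w$.

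Let $(w_j,t_j)_{j\ge1}$ be independent and uniform in $\{0,1\}^m\times[0,1]$. Almost surely this sequence is dense. For each $s$ take the first $j$ with $t_j<\nu_s[w_j]$, and let $D(s)$ be the least point of the support of $\nu_s$ beginning with $w_j$. Two measures $\nu$ and $\nu'$ select the same $j$ with probability
\[
\frac{\sum_w\min\{\nu[w],\nu'[w]\}}{\sum_w\max\{\nu[w],\nu'[w]\}}\ \ge\ 1-\|\nu-\nu'\|_1 .
\]
So the required inequality holds in expectation, and hence for some choice of the sequence.
\end{proof}

\begin{theorem}\label{unpointed}
Let $\mu$ be a Borel probability measure on $\cP$. There are Borel maps $D_k\colon\cP\to\cM$, with each $D_k(X)$ flow equivalent to $X$, and a Borel union $\cP_\mu$ of flow equivalence classes with $\mu(\cP_\mu)=1$, such that $X,Y\in\cP_\mu$ are flow equivalent if and only if $D_k(X)=D_k(Y)$ for all large $k$. Consequently there is a map $\tau$ as in Theorem \ref{main}(1).
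\end{theorem}

\begin{proof}
Let $h_1,h_2,\dots$ be the Borel partial maps of $\cP$ defined by pairs of rules. Their graphs cover flow equivalence.

Fix $k$ and put $\theta=2^{-k}/(11k)$. We can choose $r$, $R$ and $d$ so that, outside a set of $X$ of measure $\theta$, the subshift $X$ and those of $h_1X,\dots,h_kX$ which are defined lie in $\cK(r,R,d)$, and the corresponding codes are $r$-codes. For $r$ and $d$ this is clear. For $R$, choose each $R(n)$ so large that the set of $X$ for which one of these subshifts violates the bound at $n$ has measure less than $2^{-n-2}\theta$.

For $X\in\cK$ let $\nu_X$ be the image of $\lambda_X$ under $u\mapsto D(X,u)$. For other $X$ let $\nu_X$ be the point mass at $X$. By Lemma \ref{transport} and Proposition \ref{reiter}, $\|\nu_X-\nu_Y\|_1\le8\theta$ for every $r$-code $X\to Y$ in $\cK$. Lemma \ref{sample} with $\eta=\theta$ gives a map $D_k$ such that
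\[
\sum_{i=1}^k\mu\{X:D_k(X)\ne D_k(h_iX)\}\ \le\ \theta+k(8\theta+2\theta)\ \le\ 2^{-k}.
\]

Let $\cP_\mu$ be the set of $X$ such that, whenever $h_iX$ is defined, $D_k(X)=D_k(h_iX)$ for all large $k$. This set is Borel, and it has full measure by the Borel--Cantelli lemma. It consists of those classes all of whose members have tail equivalent sequences $(D_k)$. Conversely, $D_k(X)=D_k(Y)$ for even one $k$ implies that $X$ and $Y$ are flow equivalent. Theorem \ref{DJK} now provides $\tau$.
\end{proof}

\begin{cor}\label{homeo}
Theorem \ref{main}(1) holds with homeomorphism in place of flow equivalence.
\end{cor}

\begin{proof}
Write $\overline X$ for the reversal of $X$. A homeomorphism of tiling spaces preserves the orientation of all leaves or of none. So $\Omega_X$ and $\Omega_Y$ are homeomorphic just when $X$ is flow equivalent to $Y$ or to $\overline Y$. Apply Theorem \ref{unpointed} to the average of $\mu$ and its reversal, and keep those $X$ for which both $X$ and $\overline X$ lie in the resulting set. There $\Omega_X$ and $\Omega_Y$ are homeomorphic if and only if
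\[
\{D_k(X),D_k(\overline X)\}=\{D_k(Y),D_k(\overline Y)\}
\]
for all large $k$, and Theorem \ref{DJK} applies.
\end{proof}

We turn to pointed spaces. Let $\cP_\bullet$ be the space of sequences $x$ whose orbit closure $X$ lies in $\cP$. We regard $x$ as a base point of $\Omega_X$. Translations are flow equivalences, so $x$ and $y$ are pointed flow equivalent just when some flow equivalence takes the leaf of $x$ to that of $y$. Isotopies preserve leaves, so this flow equivalence may be taken to be a code.

\begin{theorem}\label{pointed}
For every Borel probability measure $\mu$ on $\cP_\bullet$ there is a Borel union of pointed flow equivalence classes, of full measure, on which some Borel map to $\{0,1\}^\mN$ reduces pointed flow equivalence to tail equivalence.
\end{theorem}

\begin{proof}
The relation is covered by countably many Borel partial maps $h_i$, each a code followed by a power of the shift. Number the occurrences of a word $u$ in $x$ by $\mZ$, with occurrence $0$ the first to start at a non-negative position. Let $D(x,u,j)$ be the sequence of return words of $u$ in $x$, with origin at occurrence $j$, and with the return words labelled in order of first appearance from there. It is pointed flow equivalent to $x$.

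Suppose $y=h_ix$, where the code of $h_i$ is an $r$-code $\varphi$, and let $u$ be rigid. By Lemma \ref{transport}, the occurrences of $u$ in $x$ and of $\varphi_*u$ in $y$ are the visits of one leaf to one cross-section, and they carry corresponding return words. So there is an integer $j_0$, depending on $x$, $u$ and $i$, with
\[
D(x,u,j)=D(y,\varphi_*u,j+j_0)\quad\text{for all }j .
\]

Given $k$, put $\theta=2^{-k}/(14k)$ and choose $\cK$ as in the proof of Theorem \ref{unpointed}. Then choose $J$ so large that, outside a further set of measure $\theta$, we have $2|j_0|\le\theta J$ for all $i\le k$ and all rigid $u$ in the support of $\lambda_X$. For $X\in\cK$ let $\nu_x$ be the law of $D(x,u,j)$, where $u$ has law $\lambda_X$ and $j$ is independent and uniform in $\{1,\dots,J\}$. Otherwise let $\nu_x$ be the point mass at $x$.

Outside a set of measure $2\theta$ we now have $\|\nu_x-\nu_{h_ix}\|_1\le9\theta$ for $i\le k$. Lemma \ref{sample} gives $D_k$ with total error at most $\theta+13k\theta\le2^{-k}$. The Borel--Cantelli lemma and Theorem \ref{DJK} finish the proof as before.
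\end{proof}

\section{Applications}\label{applications}

We start with the orbits of the homeomorphism group. Pushing a measure on $\Omega_X$ forward to $X\subset\cP_\bullet$ and applying Theorem \ref{pointed} gives the following.

\begin{cor}\label{orbits}
Let $X\in\cP$ and let $\mu$ be any Borel probability measure on $\Omega_X$. On an invariant Borel set of full measure there is a Borel map to $\{0,1\}^\mN$, under which two points have tail equivalent images if and only if a flow equivalence of $\Omega_X$ takes one to the other.
\end{cor}

This gives, almost everywhere, a description of the orbits by tails of the kind sought in \cite[Section 7]{CH}. Our sequences are not of the particular form proposed there, whose terms are conjugates of the bonding maps of one expansion.

\begin{ex}
Code a minimal translation of the $k$-torus by a finite partition into polytopes, and take the subshift generated by an orbit that avoids their faces. Its words of length $n$ are determined by the cells of an arrangement of $O(n)$ hyperplanes, so there are $O(n^k)$ of them. Whenever this minimal subshift is infinite it therefore lies in $\cP$. Theorem \ref{main} applies to every probability distribution, however singular, on such translations and partitions. This family includes the canonical projection tilings, which for $k\ge2$ generically have no expansion of bounded rank \cite[Section 4]{CH}.
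\end{ex}

\begin{ex}\label{sturm}
The Sturmian subshifts lie in $\cP$, and their suspensions are homeomorphic just when their slopes lie in one orbit of $GL_2(\mZ)$ \cite{F,BW}. Each is its own reversal, so the same criterion applies to flow equivalence. The action of $GL_2(\mZ)$ is ergodic for Lebesgue measure. Hence any measurable invariant with values in $\{0,1\}^\mN$, compared by equality, is almost everywhere constant on this family, while each class is countable. This proves Theorem \ref{main}(4).
\end{ex}

Thus an amenable action can move through a continuum of different tiling spaces, as $GL_2(\mZ)$ does here. Our last application shows that a strongly ergodic one cannot. Examples of such actions are the Bernoulli shifts of non-amenable groups and the action of $SL_2(\mZ)$ on the torus.

\begin{cor}
Let a countable group $\Gamma$ act on a standard probability space $S$, preserving the measure and strongly ergodically. Let $s\mapsto X_s$ be a Borel map to $\cP$ such that $\Omega_{X_s}$ and $\Omega_{X_{\gamma s}}$ are homeomorphic for all $s$ and $\gamma$. Then almost all the spaces $\Omega_{X_s}$ are homeomorphic to a single space.
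\end{cor}

\begin{proof}
Apply Corollary \ref{homeo} to the distribution of $X_s$. The map $s\mapsto\tau(X_s)$ sends orbits into tail classes. By the theorem of Jones and Schmidt \cite{JS}, such a map from a strongly ergodic action takes almost every point into one tail class.
\end{proof}

\section{Concluding Remarks}\label{remarks}

Minimality and low complexity play separate parts in the argument. Minimality gives Theorem \ref{rigidity}, which confines the uneven part of the stretching along $T$ codes to a factor $e^{o(T)}$. Polynomial complexity ensures that the number of words of that length is again $e^{o(T)}$. For faster growing complexity this step can fail, and we do not know whether Theorem \ref{main} extends to all minimal subshifts of zero entropy, or beyond.

The measure is used in two places. It allows a single repetitivity bound $R$ to be imposed at each stage, and it turns the almost invariant measures $\lambda_X$ into a definite choice. Proposition \ref{reiter} itself holds for every subshift in $\cK$. To remove the null set one would need a Borel substitute for each of these two steps.

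\end{document}
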